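# Independent Control of Even- and Odd-Wave Spin Exchange via Double Confinement-Induced Resonances in a Quasi 1+0 Dimensional System

Claude

*Autonomous unpublished manuscript*

**Abstract.** An alkaline-earth atom moving along a quasi-one-dimensional tube exchanges nuclear spin with a trapped clock-state atom through an even and an odd partial wave. Zhang and Zhang (arXiv:1804.03388) showed numerically that either coupling can be enhanced by a confinement-induced resonance (CIR). We prove that, in the same model, the confinement lengths $a_\perp$ and $a_z$ control both couplings completely. For any two distinct positive scattering lengths, every prescribed pair of couplings is realized exactly by infinitely many confinements. At low collision energy every pair of exchange phases is realized as well. The spin-exchange probability can therefore equal one, whereas a single partial wave gives at most one half. This general construction uses narrow resonances. We also prove that the lowest even- and odd-wave CIRs coincide at a universal point with $1/4<a_z/a_\perp<1/2$, where both are broad. Generically, all sufficiently strong couplings, of any signs and any ratio, are available near this point. All results are analytic.

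## I. Introduction

Ultracold alkaline-earth(-like) atoms are promising simulators of the Kondo effect [2]. A state-dependent lattice can pin atoms in the $^3{\rm P}_0$ state ($e$-atoms) while atoms in the $^1{\rm S}_0$ state ($g$-atoms) remain mobile, and collisions between them exchange nuclear spin. References [3,4] proposed to strengthen this exchange with a CIR [5], and the enhancement was observed in $^{173}$Yb [6].

Zhang and Zhang [1] solved the two-body problem numerically with both the transverse and the axial confinement included. They found several CIRs in each of two partial waves, and attributed the two observed branches to an even-wave and an odd-wave CIR. Later calculations added an axial lattice for the $g$-atom [7] and unequal masses [8]. Most recently, Xu and Zhang [9] proposed lattice shaking, which raises the spin-exchange probability to almost $1/2$.

These studies enhance one partial wave at a time. However, the exchange has two couplings and the trap has two lengths. To our knowledge it has not been determined which pairs of couplings can be reached, or whether both partial waves can be resonant together.

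In this paper we answer both questions for the model of Ref. [1]. All pairs can be reached when the two scattering lengths are positive and different. Moreover, the two lowest CIRs cross at a point that is independent of the atomic species.

Several ingredients have precedents. The integral equation is that of Refs. [1,10], and its reading as an eigenvalue problem follows Peano *et al.* [11]. The approximate identification of high resonances with center-of-mass levels of a dimer appears in Refs. [10,12,13]. Our argument requires, in addition, an error bound on these positions and a proof that the widths do not vanish. Simultaneous even- and odd-wave resonances in a waveguide were found by Kim *et al.* [14] for potentials with both $s$- and $p$-wave scattering. Here the bare interaction is purely $s$-wave, and only the trap is tuned.

Section II expresses the couplings through one self-adjoint operator. Section III gives the results and Sec. IV a summary. The appendices contain the spectral estimates.

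## II. Effective 1D Interaction

### A. Model

We set $\hbar$ and the atomic mass to one and take zero magnetic field. In the nuclear-spin singlet ($\xi=+$) or triplet ($\xi=-$) channel the Hamiltonian is

$$
H_\xi=-\tfrac12\partial_{z_g}^2+H_e-\nabla_{\boldsymbol\rho}^2+\tfrac14\omega_\perp^2\rho^2+4\pi a_\xi\,\delta(\mathbf r)\,\partial_r(r\,\cdot). \tag{1}
$$

Here $H_e=-\frac12\partial_{z_e}^2+\frac12\omega_z^2z_e^2$, and $\mathbf r=(\boldsymbol\rho,z_g-z_e)$ is the relative position. The confinement lengths are $a_\perp=\sqrt{2/\omega_\perp}$ and $a_z=\sqrt{1/\omega_z}$.

Let the $g$-atom have momentum $k$, with $k^2/2<\min(\omega_z,2\omega_\perp)$. We label the even and odd waves by $p=0$ and $p=1$. Their phase shifts $\delta_\xi^{(p)}$ define

$$
g_\xi^{(0)}=-k\tan\delta_\xi^{(0)},\qquad g_\xi^{(1)}=\frac{\tan\delta_\xi^{(1)}}{k},\qquad 
\Omega^{(p)}=\tfrac12\lim_{k\to0}\big[g_-^{(p)}-g_+^{(p)}\big]. \tag{2}
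$$

Thus $\Omega^{(0)}$ and $\Omega^{(1)}$ are the spin-exchange couplings $\Omega^{\rm(even)}$ and $\Omega^{\rm(odd)}$ of Ref. [1].

The state $|\!\uparrow\rangle_g|\!\downarrow\rangle_e$ is an equal superposition of singlet and triplet. A wave incident from one side is an equal superposition of the two parities. The spin-exchange probability is therefore

$$
P_{\rm ex}=\tfrac12\big(\sin^2\theta_0+\sin^2\theta_1\big),\qquad \theta_p=\delta_+^{(p)}-\delta_-^{(p)}. \tag{3}
$$

Exchange through one partial wave alone gives $P_{\rm ex}\le1/2$.

### B. "Quasi-1D + quasi-0D" scattering problem

We use units $\omega_z=a_z=1$ unless lengths are displayed, and define

$$
\nu=\frac{2\omega_\perp}{\omega_z}=\frac{4a_z^2}{a_\perp^2},\qquad \gamma_\xi=\frac{a_z}{a_\xi}. \tag{4}
$$

Let $\phi_n$ be the eigenfunctions of $H_e$, and let $\Pi=|\phi_0\rangle\langle\phi_0|$. We introduce

$$
K_t(z,z')=\langle z|e^{-t(H_e-1/2)}|z'\rangle\,\frac{e^{-(z-z')^2/2t}}{\sqrt{2\pi t}},\qquad w(t)=\frac{\nu}{1-e^{-\nu t}}. \tag{5}
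$$

The open-channel part $K_t^0$ is obtained by replacing the first factor of $K_t$ with $\phi_0(z)\phi_0(z')$.

The regularized wave function at contact obeys $\eta=\Psi^{(0)}+4\pi a_\xi G^{\rm reg}\eta$, where $\Psi^{(0)}$ is the incident wave and $G^{\rm reg}$ is the regular part of the free Green's function [1,10]. The transverse modes that contribute are spaced by $\nu$, and each has density $\nu/4\pi$ on the axis. Summing them in imaginary time gives $w(t)$. The regularization removes $1/|z|=\int_0^\infty dt\,(4\pi t^3)^{-1/2}e^{-z^2/4t}$. The open channel has the propagator $-ie^{ik|z-z'|}/k$.

With $u_0=\phi_0\cos kz$ and $u_1=\phi_0\sin kz$, the equation becomes

$$
\Big[\gamma_\xi-\Gamma_k+\frac{i\nu}{k}\sum_p|u_p\rangle\langle u_p|\Big]\eta\;\propto\;u_0+iu_1, \tag{6}
$$

$$
\Gamma_k=\int_0^\infty\! dt\Big[\frac1{\sqrt{4\pi t^3}}-e^{k^2t/2}\big(wK_t-\nu K_t^0\big)\Big]+\nu\,\phi_0(z)\frac{\sin k|z-z'|}{k}\phi_0(z'). \tag{7}
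$$

The last term is an integral kernel. Equation (6) has a rank-one term in each parity, and solving it gives

$$
\tan\delta_\xi^{(p)}=-\frac\nu k\,\langle u_p|(\gamma_\xi-\Gamma_k)^{-1}|u_p\rangle . \tag{8}
$$

Using $|z|=\int_0^\infty dt\,(2\pi t)^{-1/2}(1-e^{-z^2/2t})$, the limit $k\to0$ of Eq. (7) is

$$
\Gamma(\nu)=\int_0^\infty dt\Big[\frac1{\sqrt{4\pi t^3}}-w(t)K_t+\frac{\nu\,\Pi}{\sqrt{2\pi t}}\Big]. \tag{9}
$$

This operator is self-adjoint, bounded below, and has discrete spectrum (Appendix B). We denote its eigenvalues of parity $p$, in increasing order, by $\lambda_{2m+p}(\nu)$ with $m=0,1,\dots$. Let $Z_{2m+p}$ be the squared overlap of the normalized eigenvector with $\phi_p$. Then, at $k\to0$,

$$
g_\xi^{(0)}=\nu\sum_{n\ {\rm even}}\frac{Z_n}{\gamma_\xi-\lambda_n},\qquad
g_\xi^{(1)}=-\frac\nu2\sum_{n\ {\rm odd}}\frac{Z_n}{\gamma_\xi-\lambda_n}. \tag{10}
$$

An eigenvalue produces a CIR exactly when $Z_n>0$. The weights $Z_n$ measure the widths and sum to one in each parity.

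Fourier transforming the last factor of $K_t$ shows that

$$
0\le K_t\le(2\pi t)^{-1/2},\qquad \|K_t-K_t^0\|\le(2\pi t)^{-1/2}e^{-t}.
$$

Also $\|K_t^0-(2\pi t)^{-1/2}\Pi\|=O(t^{-3/2})$. Hence $\Gamma_k-\Gamma$ has norm $O(k^2)$, and a change of $\nu$ is a bounded analytic perturbation. Simple eigenvalues and their eigenvectors are therefore continuous in $k$ and analytic in $\nu$ [15].

## III. Results and Analysis

Below, $c$ and $L$ denote positive constants whose values may change from line to line. We also set $r_0=3-2\sqrt2$.

### A. Locations and widths of the CIRs

**Result 1.**

(a) For every $\nu>0$, the eigenvalues $\lambda_0$ and $\lambda_1$ are simple within their parities. The eigenvalue $\lambda_1$ decreases with $\nu$, and $Z_1\ge(1-r_0^2)^{3/2}>0.95$.

(b) For large $n=2m+p$, uniformly for $\nu$ in a compact subset of $(0,\infty)$, the eigenvalue $\lambda_n$ is simple and positive, and

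$$
\lambda_n^2=\frac{n+1/2}{\sqrt2}-\frac{1+\nu}{2}+O(n^{-1}), \tag{11}
$$

$$
Z_n=(1+2\nu)^{2-2p}\,(1-r_0^2)^{p+1/2}\,\frac{(p+1/2)_m}{m!}\,r_0^{2m}\,\big[1+O(n^{-1/2})\big]. \tag{12}
$$

Here $(a)_m$ is the rising factorial. Part (a) is proved in Appendix C and part (b) in Appendix B.

Part (a) shows that the lowest odd-wave CIR is the broadest at every aspect ratio, as Ref. [1] observed in examples. Part (b) shows that every sufficiently high level produces a true pole. This is the input needed next.

### B. Complete control of the spin-exchange interaction

**Result 2.** Let $a_+$ and $a_-$ be positive and different.

(a) For every pair of real values $(X,Y)$ there are infinitely many confinements $(a_\perp,a_z)$ at which $\Omega^{(0)}=X$ and $\Omega^{(1)}=Y$. They can be chosen arbitrarily weak, with $a_z/a_\perp$ in a fixed compact subset of $(0,\infty)$.

(b) For every pair of angles and every sufficiently small $k>0$, there is a confinement at which $(\theta_0,\theta_1)$ equals that pair modulo $\pi$. In particular, $P_{\rm ex}=1$ is attained.

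The idea is to cross an even-wave CIR of the singlet with an odd-wave CIR of the triplet.

*Proof of (a).* The values $a_\pm$, $X$ and $Y$ are fixed in laboratory units. Choose an interval $I\subset(0,\infty)$, closed and of length 2, that does not contain $4Y/(a_+-a_-)$. Define

$$
q_\xi=\sqrt2\Big(\frac{a_z^2}{a_\xi^2}+\frac{1+\nu}{2}\Big)-\frac12 . \tag{13}
$$

Since $a_+^2\ne a_-^2$, the map $(a_z^2,\nu)\mapsto(q_+,q_-)$ is affine and invertible. By Eq. (11), the $n$th CIR of channel $\xi$ lies at $q_\xi=n+O(1/n)$.

The difference $q_+-q_-$ depends only on $a_z$, and it is an odd integer for arbitrarily large $a_z$. Take such an $a_z$. In the central subinterval of $I$ of length $\sqrt2$, choose $\nu$ so that $q_+$ is an even integer $n$. Then $q_-$ is an odd integer $n'$, and both integers are of order $a_z^2$.

Let $S$ be the square $|q_+-n|\le\epsilon$, $|q_--n'|\le\epsilon$. We fix $\epsilon<1/4$, depending only on $a_\pm$, so that $\nu\in I$ throughout $S$.

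On $S$, the value $\gamma_+$ is at least $c/a_z$ away from every eigenvalue except $\lambda_n$. The same holds for $\gamma_-$ and $\lambda_{n'}$. By Eq. (12), the levels above $\gamma_\xi/2$ have exponentially small total weight. Expanding the other terms of Eq. (10) in $1/\gamma_\xi$ gives

$$
\begin{aligned}
a_zg_+^{(0)}&=\frac{\nu Z_n}{\gamma_+-\lambda_n}+\frac{\nu a_+}{a_z}+O(a_z^{-2}),
&a_zg_-^{(0)}&=\frac{\nu a_-}{a_z}+O(a_z^{-2}),\\
-\frac{2g_-^{(1)}}{a_z}&=\frac{\nu Z_{n'}}{\gamma_--\lambda_{n'}}+\frac{\nu a_-}{a_z}+O(a_z^{-2}),
&-\frac{2g_+^{(1)}}{a_z}&=\frac{\nu a_+}{a_z}+O(a_z^{-2}).
\end{aligned} \tag{14}
$$

All remainders are continuous on $S$. The two target equations say that the two pole terms must equal, respectively,

$$
\Delta_0=\frac{\nu(a_--a_+)}{a_z}-2Xa_z+O(a_z^{-2}),\qquad
\Delta_1=\frac{\nu(a_+-a_-)-4Y}{a_z}+O(a_z^{-2}). \tag{15}
$$

For large $a_z$ both have modulus at least $c/a_z$. For $\Delta_0$ this holds whether or not $X=0$, and for $\Delta_1$ it follows from the choice of $I$.

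Now consider the continuous functions

$$
\Phi_0=\gamma_+-\lambda_n-\frac{\nu Z_n}{\Delta_0},\qquad
\Phi_1=\gamma_--\lambda_{n'}-\frac{\nu Z_{n'}}{\Delta_1}.
$$

Their last terms are exponentially small in $a_z^2$. On the sides $q_+=n\pm\epsilon$, the difference $\gamma_+-\lambda_n$ has sign $\pm$ and modulus at least $c/a_z$. Hence $\Phi_0$ has opposite signs on these two sides. Likewise $\Phi_1$ has opposite signs on the other two sides.

By the Poincaré–Miranda theorem, two continuous functions with these sign patterns have a common zero in $S$. Since $Z_n,Z_{n'}>0$, both denominators in Eq. (14) are nonzero there, and both target equations hold. Every sufficiently large odd value of $|q_+-q_-|$ gives a new solution. ∎

*Proof of (b).* Fix one such square with $a_z$ large. The poles, residues and regular parts of Eq. (2) converge uniformly on $S$ as $k\to0$. The required conditions are

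$$
g_+^{(0)}=-k\tan\big(\delta_-^{(0)}+\theta_0\big),\qquad g_-^{(1)}=k^{-1}\tan\big(\delta_+^{(1)}-\theta_1\big).
$$

The first right-hand side equals $g_-^{(0)}$ if $\theta_0\equiv0$. Otherwise it tends to zero, because $g_-^{(0)}\neq0$ on $S$. The second equals $g_+^{(1)}$ if $\theta_1\equiv0$, and otherwise its reciprocal tends to zero.

In every case, Eq. (14) shows that for small $k$ the required pole terms have continuous reciprocals $1/\Delta_p$ of modulus at most $La_z$. The same sign argument then applies. A solution with $1/\Delta_1=0$ lies on the odd-wave pole, as required in that case. ∎

### C. A broad double CIR

The resonances used above narrow rapidly with increasing order. The next result uses only the lowest resonance of each partial wave, both in the same spin channel.

**Result 3.** There are numbers $\nu_*$ and $\gamma_*$, independent of the species, such that $\lambda_0(\nu_*)=\lambda_1(\nu_*)=\gamma_*$ and $\lambda_0-\lambda_1$ changes sign at $\nu_*$. For a channel with $a_\xi>0$, this double CIR satisfies

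$$
\frac14<\frac{a_z}{a_\perp}<\frac12,\qquad 0.04<\frac{a_z}{a_\xi}\le1,\qquad Z_0>0.1,\qquad Z_1>0.95 . \tag{16}
$$

Let $\xi'$ be the other channel, and suppose that $\gamma_*a_\xi/a_{\xi'}$ is not an eigenvalue of $\Gamma(\nu_*)$. This excludes only a discrete set of ratios $a_\xi/a_{\xi'}$. Then, in any neighborhood of the double CIR, $(\Omega^{(0)},\Omega^{(1)})$ takes every value $(X,Y)$ with $|X|$ and $|Y|$ sufficiently large.

*Proof.* Appendix C establishes

$$
\lambda_0(\tfrac14)<\lambda_1(\tfrac14),\qquad 0.04<\lambda_1(1)<0.36<0.41<\lambda_0(1). \tag{17}
$$

The analytic function $\lambda_0-\lambda_1$ therefore has an isolated zero $\nu_*\in(1/4,1)$ at which it changes sign. Since $\lambda_1$ decreases with $\nu$, we have $\gamma_*>0.04$. The remaining bounds in Eq. (16) are also proved in Appendix C.

Near this point the couplings of channel $\xi'$ are analytic. Hence $1/\Omega^{(p)}=[\gamma_\xi-\lambda_p(\nu)]\,h_p(\gamma_\xi,\nu)$, with $h_p$ analytic and nonzero.

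Choose $\nu_1<\nu_*<\nu_2$ close to $\nu_*$. By the implicit function theorem, the conditions $\Omega^{(0)}=X$ and $\Omega^{(1)}=Y$ define two continuous curves $\gamma_\xi(\nu)$ over $[\nu_1,\nu_2]$. As $|X|,|Y|\to\infty$, they approach $\lambda_0(\nu)$ and $\lambda_1(\nu)$ uniformly. Their order at $\nu_1$ is then opposite to their order at $\nu_2$, so they intersect. ∎

The sign change and the nonzero weights persist for small $k>0$, and so does the double CIR. There $\delta_\xi^{(0)}\equiv\delta_\xi^{(1)}\equiv\pi/2$, and Eq. (3) gives

$$
P_{\rm ex}=\frac12\left[\frac{k^2}{k^2+\big(g_{\xi'}^{(0)}\big)^2}+\frac1{1+k^2\big(g_{\xi'}^{(1)}\big)^2}\right]. \tag{18}
$$

This exceeds $1/2$ whenever $|g_{\xi'}^{(0)}g_{\xi'}^{(1)}|<1$. At fixed $k$ it tends to one as $a_{\xi'}/a_\xi\to0$, provided channel $\xi'$ stays away from its own narrow CIRs.

### D. Relation to experiments

The hypothesis of Result 2 holds for both fermionic ytterbium isotopes. The measured values are $(a_+,a_-)\approx(1878,216)\,a_0$ for $^{173}$Yb [16] and $(225,355)\,a_0$ for $^{171}$Yb [17], where $a_0$ is the Bohr radius. The resonances in that construction are exponentially narrow, however. It determines what the model allows, but is not in general a practical recipe.

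Result 3 does not have this drawback. For the singlet channel of $^{173}$Yb it places the double CIR at $a_z\le a_+\approx99$ nm and $2a_z<a_\perp<4a_z$. This window lies below the aspect ratios scanned in Figs. 2(a)–(e) of Ref. [1]. The small ratio $a_-/a_+\approx0.12$ is also the favorable regime for Eq. (18).

## IV. Summary and Outlook

For distinct positive scattering lengths, the two confinement lengths of the quasi 1+0 dimensional system set both spin-exchange couplings to arbitrary values. They can also produce a deterministic spin exchange in one collision. In addition, the system has a universal double CIR at which both partial waves are broadly resonant.

These statements concern two atoms with zero-range interactions in harmonic traps. The double CIR is bracketed here, and locating it precisely would require a numerical solution. The axial lattice for the $g$-atom [7] is not included. Since Result 2 allows $\theta_0=\theta_1$, it would be interesting to study whether the two parities can serve as the channels of a symmetric two-channel Kondo model.

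## Appendix A: Gaussian Structure of $K_t$

With $\tau=\tanh(t/2)$ and $\sigma=2/t+1/\tau$, Mehler's formula gives

$$
K_t(z,z')=\frac{e^{t/2}}{2\pi\sqrt{t\sinh t}}\exp\Big[-\frac\tau4(z+z')^2-\frac\sigma4(z-z')^2\Big].
$$

Take the oscillator basis with ground state $e^{-\omega z^2/2}$ and annihilation operator $\hat b$. Integrating the kernel against the Hermite generating function gives $K_t=C\,e^{A\hat b^{\dagger2}/2}B^{\hat b^\dagger\hat b}e^{A\hat b^2/2}$, where

$$
A=\frac{\omega^2-\sigma\tau}{Q},\quad B=\frac{\omega(\sigma-\tau)}{Q},\quad C=\sqrt{\frac{\omega e^{t}}{\pi Q\,t\sinh t}},\quad Q=(\tau+\omega)(\sigma+\omega). \tag{A1}
$$

Note that $1<\sigma\tau<2$. We use two bases:

- The *dimer basis* has $\omega=\sqrt2$, so that $A>0$.
- The *atomic basis* has $\omega=1$. We multiply its vector $|2l+p\rangle$ by $(-1)^l$, which replaces $A$ by $|A|$.

In either basis, all matrix elements of $K_t$ within one parity are positive.

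Define the Gaussian vectors

$$
|r)=e^{r\hat b^{\dagger2}/2}|p\rangle=\sum_l d_l\,r^l\,|2l+p\rangle,\qquad d_l^2=\frac{(p+1/2)_l}{l!}.
$$

Their overlaps are $(r|r')=(1-rr')^{-p-1/2}$. The normal-ordered form gives

$$
K_t|r)=N_t(r)\,|M_t(r)),\qquad N_t=\frac{CB^p}{(1-Ar)^{p+1/2}},\qquad M_t=A+\frac{B^2r}{1-Ar}. \tag{A2}
$$

The function $e^{-\sqrt{\sigma\tau}z^2/2}$ is an eigenfunction of $K_t$. Therefore $M_t$ has the fixed point $r_t=|\omega-\sqrt{\sigma\tau}|/(\omega+\sqrt{\sigma\tau})<r_0$. The roots of the quadratic equation $M_t(r)=r$ have product one. Consequently,

$$
M_t(r)<r\qquad\text{for } r_0\le r<1. \tag{A3}
$$

We also use the Schur test. For a real symmetric matrix $T$ and positive numbers $v_l$, the inequality $2|\eta_l\eta_j|\le\eta_l^2v_j/v_l+\eta_j^2v_l/v_j$ implies

$$
|\langle\eta|T|\eta\rangle|\le\sum_l\eta_l^2\sum_j|T_{lj}|\,v_j/v_l. \tag{A4}
$$

## Appendix B: The High Resonances

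We work in the dimer basis at fixed parity. There $\phi_p=(1-r_0^2)^{(2p+1)/4}|r_0)$. All estimates are uniform for $\nu$ in a compact subset of $(0,\infty)$.

Equation (A1) gives $A+B=(\sqrt2-\tau)/(\sqrt2+\tau)$. As $t\to0$,

$$
A=O(t^3),\qquad B=e^{-t/\sqrt2+O(t^3)},\qquad C=\frac{e^{t/2-t/(2\sqrt2)+O(t^2)}}{\sqrt{4\pi t}}. \tag{B1}
$$

As $t\to\infty$,

$$
B=\frac{2\sqrt2\,r_0}{t}+O(t^{-2}),\qquad A=r_0-B+O(e^{-t}),\qquad C=\sqrt{\frac{1-r_0^2}{2\pi t}}\,\big[1+O(t^{-1})\big]. \tag{B2}
$$

We can therefore fix $t_0$ such that $M_t(1/2)\le r_0$ for $t\ge t_0$.

### 1. Decomposition of $\Gamma$

Represent a vector $\eta$ by the power series $F(r)=(r|\eta\rangle=\sum_lF_lr^l$, where $F_l=d_l\eta_l$. Then $K_t$ acts as $F\mapsto N_t\,F(M_t)$. For $p=0$, the projector $\Pi$ acts as $F\mapsto\sqrt{1-r_0^2}\,(1-r_0r)^{-1/2}F(r_0)$. In this appendix, $V_{lj}$ denotes the coefficient of $r^l$ in the image of $r^j$ under $V$.

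Write $\Gamma=D+V$ with $V=V'+V''$. The operator $D$ is diagonal, with entries

$$
D_l=\int_0^\infty dt\Big[(4\pi t^3)^{-1/2}-\mathbf 1_{t<t_0}\,wCB^{2l+p}\Big].
$$

The short-time remainder is $V'=-\int_0^{t_0}dt\,w\,(K_t-CB^{\hat b^\dagger\hat b})$. The operator $V''$ contains the $\Pi$ term and the part of $wK_t$ with $t>t_0$.

Put $n=2l+p$ and $E_n=(n+1/2)/\sqrt2-1/2$. By Eq. (B1), $wCB^n$ equals $(4\pi t^3)^{-1/2}(1+\nu t/2)e^{-E_nt}$ up to an error $O\big((t^{1/2}+nt^{3/2})e^{-cnt}\big)$. Integration gives

$$
D_l=\sqrt{E_n}-\frac{\nu}{4\sqrt{E_n}}+O(n^{-3/2}). \tag{B3}
$$

The entries of $V'$ all have the same sign, so their weighted sums follow from Eq. (A2). Let $r=r_0$ or $r=1/2$. For $t\le t_0$, Eqs. (A3) and (B1) give $M_t(r)/r\le e^{-ct}$ and $0\le M_t(r)/r-B^2\le Lt^3$. Therefore

$$
\begin{aligned}
\sum_l|V'_{lj}|\,r^{l-j}&=\int_0^{t_0}\!dt\,w\Big[N_t(r)\Big(\frac{M_t(r)}{r}\Big)^j-CB^{2j+p}\Big]\\
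&\le L(1+j)\int_0^{t_0}\!dt\,t^{3/2}e^{-cjt}\le L(1+j)^{-3/2}.
\end{aligned} \tag{B4}
$$

For $V''$ we use the submultiplicative norm $\|F\|=\sum_l|F_l|2^{-l}$. For $t\ge t_0$ we have $\|M_t\|\le r_0$ and $\|M_t-r_0\|\le L/t$. Hence $\|M_t^j-r_0^j\|\le Lr_0^j\min(1,j/t)$.

If $p=1$, then $\|wN_t\|=O(t^{-3/2})$. If $p=0$, then $wN_t$ differs by $O(t^{-3/2})$ from the factor that multiplies $F(r_0)$ in the $\Pi$ term. Integrating over $t$ gives, in both cases,

$$
\sum_l|V''_{lj}|\,2^{-l}\le L\sqrt{1+j}\;r_0^j. \tag{B5}
$$

### 2. Locations

Since $2r_0<1$, Eqs. (B4) and (B5) imply

$$
R_j\equiv\sum_l|V_{lj}|\,2^{j-l}\le L(1+j)^{-3/2}.
$$

Apply Eq. (A4) in the orthonormal basis with $v_l=d_l2^{-l}$. This shows that $V$ is bounded and that $D-R\le\Gamma\le D+R$, where $R={\rm diag}(R_j)$. Thus $\Gamma$ is self-adjoint on the domain of $D$, bounded below, and has discrete spectrum.

The spacing of the $D_l$ is of order $l^{-1/2}$, which is much larger than $R_l$. The min–max principle then gives $|\lambda_{2m+p}-D_m|\le R_m$ for large $m$. Together with Eq. (B3), this proves simplicity and Eq. (11).

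### 3. Widths

Let $\eta$ be the normalized eigenvector of $\lambda_n$, with $n=2m+p$ large, and put $f_l=F_lr_0^l$. The sum $\sum_l\sqrt{1+l}\,|f_l|$ is finite because $|F_l|\le d_l$.

For $l\ne m$, Eq. (B3) gives $|\lambda_n-D_l|\ge c|m-l|/(\sqrt m+\sqrt l)$. Treating $l\le m/2$ and $l>m/2$ separately, we obtain

$$
|\lambda_n-D_l|^{-1}\le L(1+l)/\sqrt m .
$$

We also have

$$
\sum_l(1+l)^{3/2}|V_{lj}|\,r_0^{l-j}\le L\sqrt{1+j}.
$$

For $V''$ this follows from Eq. (B5). For $V'$, use Eq. (B4) with $r=r_0$ when $l\le j$, and with $r=1/2$ when $l>j$.

Inserting both bounds into $(\lambda_n-D_l)F_l=\sum_jV_{lj}F_j$ gives

$$
\sum_{l\ne m}\sqrt{1+l}\,|f_l|\le\frac L{\sqrt m}\sum_l\sqrt{1+l}\,|f_l| .
$$

For large $m$ this implies

$$
\sum_{l\ne m}\sqrt{1+l}\,|f_l|\le L|f_m|. \tag{B6}
$$

Next evaluate the eigenvalue equation at $r=r_0$. It reads $\lambda_nF(r_0)=\sum_j\Sigma_jf_j$, where

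$$
\Sigma_j=D_j+\sum_lV_{lj}r_0^{l-j}=O(\sqrt{1+j}).
$$

By Eq. (B6), $\lambda_nF(r_0)=f_m[\Sigma_m+O(1)]$.

For $p=1$, the estimates above give $\Sigma_m=\lambda_n+O(1)$. For $p=0$, Eq. (B2) gives $M_t(r_0)/r_0=e^{-2\sqrt2/t+O(t^{-2})}$, and so

$$
\Sigma_m=\lambda_n+\nu\int_0^\infty\!dt\,\frac{1-e^{-2\sqrt2\,m/t}}{\sqrt{2\pi t}}+O(1)=(1+2\nu)\lambda_n+O(1).
$$

In both cases,

$$
F(r_0)=d_m\eta_m\,r_0^m\big[(1+2\nu)^{1-p}+O(m^{-1/2})\big].
$$

Finally,

$$
\|(\Gamma-D_m)|n\rangle\|^2=\sum_lV_{lm}V_{ml}\le R_m\sup_lR_l=O(m^{-3/2}).
$$

All other eigenvalues of this parity are at least $cm^{-1/2}$ away from $D_m$, so $\eta_m^2=1-O(m^{-1/2})$. Since $Z_n=(1-r_0^2)^{p+1/2}F(r_0)^2$, Eq. (12) follows. ∎

## Appendix C: The Two Lowest Resonances

We now use the atomic basis. With $x=e^{-t}$, $y=1-x$ and $s=t+y$, Eq. (A1) reduces to

$$
C=(2\pi s)^{-1/2},\qquad A=\frac{y^2}{2s},\qquad B=x+A .
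$$

We have $y\le t$, and the Cauchy–Schwarz inequality gives $y^2\le t/2$. Hence

$$
(4\pi t)^{-1/2}\le C\le(4\pi y)^{-1/2},\qquad A\le\min\big(y/4,\,1/6\big),\qquad B\le1-3A. \tag{C1}
$$

For a function $f(t)$ we write

$$
\mathcal I[f]=\int_0^\infty wCf\,dt,\qquad \mathcal J[f]=\int_0^\infty\big[(4\pi t^3)^{-1/2}-wCf\big]\,dt ,
$$

and we put $\Gamma_{00}=\langle\phi_0|\Gamma|\phi_0\rangle$. All decimals below are rounded in the direction that preserves the inequality.

### 1. Proof of Result 1(a)

The projector $\Pi$ is diagonal in this basis. Within each parity, all off-diagonal elements of $\Gamma$ are therefore strictly negative. Replacing the components of a vector by their absolute values lowers the quadratic form unless they already have one sign. The lowest eigenvector is thus unique and has positive components, as in the Perron–Frobenius theorem.

In the odd sector $\Pi$ vanishes. Since $w$ increases with $\nu$ and $K_t\ge0$, the eigenvalue $\lambda_1$ decreases with $\nu$.

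Apply Eq. (A4) to $K_t$ in the odd sector, with $v=|r_0)$. By Eq. (A3),

$$
K_t\le N_t(r_0)\le CB(1+0.27A),
$$

where the last step uses convexity on $0\le A\le1/6$. Combining this with the trial vector $\phi_1$ gives

$$
\mathcal J[B(1+0.27A)]\le\lambda_1\le\mathcal J[B]\le1. \tag{C2}
$$

The final inequality uses $w\ge1/t$, $B\ge x$ and Eq. (C1).

Consider the closed cone generated by the odd vectors $|r)$ with $0\le r\le r_0$. By Eqs. (A2) and (A3), every $K_t$ preserves it. If the integral (9) is restricted to $t>\epsilon$, the resulting operator is a constant minus a positive combination of the $K_t$. Its semigroup therefore preserves the cone.

These truncated operators are uniformly bounded below, and they converge to $\Gamma$ on the dimer basis, which spans a core. Hence $e^{-\beta\Gamma}$ also preserves the cone. Applying it to $\phi_1=|0)$ and letting $\beta\to\infty$ shows that the lowest odd eigenvector lies in the cone. Its components thus satisfy $0\le\eta_l\le\eta_0d_lr_0^l$, and normalization gives $Z_1\ge(1-r_0^2)^{3/2}$. ∎

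### 2. A lower bound in the even sector

Take $v=|\tfrac12)-(1-\varepsilon)|0)$, with $0\le\varepsilon\le1$. Write $M=M_t(1/2)$ and $\kappa=(1-A/2)^{-1/2}$. Convexity gives $\kappa\le1+0.27A$ and $\kappa^3\le1+0.84A$.

By Eq. (A2), $(K_tv)_l=Cd_lh_l$, where $h_l=\kappa M^l-(1-\varepsilon)A^l$. For $l\ge1$ we have $h_l\ge A^{l-1}(M-A)$, and so

$$
h_{l+1}=Mh_l+(1-\varepsilon)A^l(M-A)\le(M+A)h_l .
$$

Moreover $M+A\le1/2$, because Eq. (C1) gives $B^2\le(1-3A)^2\le(1-4A)(1-A/2)$. Among the rows $l\ge1$, the ratio $(K_tv)_l/v_l$ is therefore largest at $l=1$. There it is at most $C(U+2\varepsilon A)$, where

$$
U=B^2(1+0.84A)+0.54A^2 .
$$

In row $l=0$ the ratio is at most $C(1+0.27A/\varepsilon)$.

We use Eq. (A4) twice. First we take $\varepsilon=1/5$. Then we take $\varepsilon=0$, on the even vectors orthogonal to $\phi_0$. This gives

$$
\lambda_0\ge\min\big\{\Gamma_{00}-1.35\,\mathcal I[A],\ \mathcal J[U]-0.4\,\mathcal I[A]\big\},\qquad \Gamma\big|_{\phi_0^\perp}\ge\mathcal J[U]. \tag{C3}
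$$

### 3. Ordering at $\nu=1$

Since $ds=(1+x)\,dt$, integration by parts gives two identities:

$$
\int_0^\infty\!\big[(2\pi t)^{-1/2}-C\big]dt=\int_0^\infty\! xC\,dt,\qquad
\int_0^\infty\! CA\,y^{j-2}dt=\int_0^1\! C\,\frac{d}{dy}\frac{y^j}{2-y}\,dy\quad(j=1,2). \tag{C4}
$$

By Eq. (C1), $1/2\le\int_0^\infty xC\,dt\le\pi^{-1/2}$.

At $\nu=1$ we have $w=1/y=1+x/y$. Inserting the two bounds on $C$ gives

$$
\begin{gathered}
0.564<\pi^{-1/2}\le\mathcal J[x]\le-\tfrac12\zeta(\tfrac12)<0.731,\qquad \mathcal J[x^2]\ge2\pi^{-1/2}>1.128,\\[2pt]
0.380<(1-2^{3/2})\,\zeta(-\tfrac12)\le\mathcal I[A]\le\frac1{\sqrt\pi}\Big[\frac12+\frac{\ln(1+\sqrt2)}{2\sqrt2}\Big]<0.458,\\[2pt]
\mathcal I[xA]\le\frac1{4\sqrt\pi}<0.1411,\qquad \mathcal I[x^2A]\le\frac1{6\sqrt\pi}<0.0941,\\[2pt]
\Gamma_{00}=\mathcal J[x]+\int_0^\infty xC\,dt>1.064 .
\end{gathered}
$$

The second line uses Eq. (C4) with $j=1$, and the third uses $A\le y/4$. From $A\le1/6$ we further obtain $\mathcal I[A^2]<0.0764$, $\mathcal I[AB]<0.218$ and $\mathcal I[AB^2]<0.154$.

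Equation (C2) now gives

$$
0.04<0.564-0.458-0.27(0.218)<\lambda_1(1)<0.731-0.380<0.36 .
$$

The first entry of the minimum in Eq. (C3) exceeds $1.064-1.35(0.458)>0.44$. The second exceeds

$$
1.128-2(0.1411)-1.54(0.0764)-0.84(0.154)-0.4(0.458)>0.41 .
$$

This proves the part of Eq. (17) concerning $\nu=1$.

### 4. Ordering at $\nu=1/4$

Let $B'=B(1+0.27A)$. Then $B'\le x+1.27A\le1-0.68y$. For any $\nu$, Eq. (C2) gives

$$
\lambda_1-\Gamma_{00}\ge\int_0^\infty(w-\nu)\,C(1-B')\,dt-\nu\int_0^\infty\big[(2\pi t)^{-1/2}-C+CB'\big]dt .
$$

Since $w-\nu\ge e^{-\nu t}/t$, the first integral is at least $0.68(\sqrt{1+\nu}-\sqrt\nu)$.

Equation (C4) with $j=2$ gives $\int_0^\infty CA\,dt\le2(0.458)-\pi^{-1/2}<0.352$. The second integral is therefore less than $2\pi^{-1/2}+1.27(0.352)<1.58$. Hence

$$
\lambda_1-\Gamma_{00}>0.68\big(\sqrt{1+\nu}-\sqrt\nu\big)-1.58\,\nu . \tag{C5}
$$

At $\nu=1/4$ the right-hand side exceeds $0.420-0.395>0$. Since $\lambda_0\le\Gamma_{00}$, this completes Eq. (17).

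### 5. The even-wave width at the crossing

Equation (C2) gives $\gamma_*\le\mathcal J[B]\le1$. By Eq. (C1),

$$
B-U\ge By\,(0.75-0.21-0.135)\ge0.4\,xy .
$$

Using Eq. (C3) and $w\ge1/t$, we find that on the even vectors orthogonal to $\phi_0$,

$$
\Gamma-\gamma_*\ge0.4\,\mathcal I[xy]\ge0.4(\sqrt2-1)>0.165 .
$$

Since $\nu_*<1$, Eq. (C5) also gives $\Gamma_{00}-\gamma_*<1.30$.

Write the lowest even eigenvector as $\sqrt{Z_0}\,\phi_0+\eta_\perp$. Projecting its eigenvalue equation on each of the two parts gives

$$
Z_0(\Gamma_{00}-\gamma_*)=\langle\eta_\perp|\Gamma-\gamma_*|\eta_\perp\rangle\ge0.165\,(1-Z_0).
$$

Thus $Z_0\ge0.165/1.465>0.1$, which completes Eq. (16). ∎

## References

[1] R. Zhang and P. Zhang, *Control of spin-exchange interaction between alkali-earth atoms via confinement-induced resonances in a quasi 1+0 dimensional system*, arXiv:1804.03388.

[2] A. V. Gorshkov *et al.*, Nat. Phys. **6**, 289 (2010).

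[3] R. Zhang, D. Zhang, Y. Cheng, W. Chen, P. Zhang, and H. Zhai, Phys. Rev. A **93**, 043601 (2016).

[4] Y. Cheng, R. Zhang, P. Zhang, and H. Zhai, Phys. Rev. A **96**, 063605 (2017).

[5] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).

[6] L. Riegger *et al.*, Phys. Rev. Lett. **120**, 143601 (2018).

[7] R. Zhang and P. Zhang, *Tight-binding Kondo model and spin-exchange collision rate of alkaline-earth atoms in a mixed-dimensional optical lattice*, arXiv:1908.04482.

[8] *Confinement-induced resonance with weak background interaction*, arXiv:1907.07382.

[9] C. Xu and P. Zhang, *Manipulation of spin-exchange interaction between ultracold alkaline-earth atoms via shaking lattice*, arXiv:2611.40666.

[10] P. Massignan and Y. Castin, Phys. Rev. A **74**, 013616 (2006).

[11] V. Peano, M. Thorwart, C. Mora, and R. Egger, New J. Phys. **7**, 192 (2005).

[12] Y. Nishida and S. Tan, Phys. Rev. A **82**, 062713 (2010).

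[13] C. Yu and S. Tan, *Scatterings of ultracold atoms in mixed dimensions*, arXiv:2612.01370.

[14] J. I. Kim, V. S. Melezhik, and P. Schmelcher, Phys. Rev. Lett. **97**, 193203 (2006).

[15] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Chap. VII.

[16] M. Höfer *et al.*, Phys. Rev. Lett. **115**, 265302 (2015).

[17] K. Ono, J. Kobayashi, Y. Amano, K. Sato, and Y. Takahashi, Phys. Rev. A **99**, 032707 (2019).
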